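\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\gvf}{\varphi}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Marked chains and the Cartan-Rinehart formula]{Marked chains and the Cartan-Rinehart formula for modules over operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kowalzig's theorem that a cyclic comp (or opposite) module over an operad with multiplication satisfies the Cartan-Rinehart homotopy formula on the chain level and yields a noncommutative differential calculus on homology. The module is embedded into a second cyclic comp module, whose chains carry a marked position, and one commutator is computed there. Forgetting the mark leads to the homotopy formula. Keeping it gives both the compatibility of the cap product with the boundary and the mixed Leibniz rule. The ground ring is an arbitrary commutative ring.
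\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hochschild cochains act on Hochschild chains by a cap product and a Lie derivative, and up to homotopy these obey the rules of Cartan's calculus of vector fields and differential forms \cite{Rin, GDT, Get, TT}. Kowalzig \cite{Kow} showed that this requires only an operad with multiplication $\cO$ and a \emph{cyclic unital comp module} $\cM$ over it. His theorem applies, among other things, to associative algebras and to left Hopf algebroids.

\subsection{Aims and objectives}

Our aim is to simplify the proof of this theorem while keeping its hypotheses, its explicit operators, and its chain level conclusion. The proof in \cite{Kow} rests on four separate term-by-term computations: for the dg module structure, the Lie module structure, the mixed Leibniz rule, and the homotopy formula. The last of these alone matches twenty-six labelled sums. We replace all four by one cancellation argument and one geometric series.

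From \cite{Kow} we assume only the definitions. The results quoted without proof are Gerstenhaber's theorem on the cohomology of $\cO$ and the normalisation theorem for (co)simplicial modules, both recalled in \S\ref{sec:operads}.

\subsection{Marked chains}

Think of an element of $\cM(n)$ as a word with $n+1$ letters. A word with one marked letter then lies in $\hM(n) := \cM(n)^{n+1}$, and $\hM$ is again a cyclic comp module. Marking the initial letter and summing over all rotations gives an injection $\nu \colon \cM \to \hM$.

A cochain $\gvf$ acts on $\hM$ in two ways: $D_\gvf$ applies it at every position, and $R_\gvf$ applies it only to the right of the mark. Since operations on disjoint blocks of letters commute, one finds in Proposition \ref{key} that
\begin{equation}
\label{intro}
[D_\psi, R_\gvf]\,\nu = R_{\{\psi,\gvf\}}\,\nu + \nu\, T_{\psi,\gvf}
\end{equation}
for an explicit operator $T_{\psi,\gvf}$ on $\cM$. Up to signs, $D_\gvf$ restricts along $\nu$ to the Lie derivative $\lie_\gvf$, and $T_{\mu,\gvf}$ is the cap product $\iota_\gvf$, where $\mu$ is the multiplication of $\cO$.

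\subsection{The Gerstenhaber and Batalin-Vilkovisky module}

Eq.~\eqref{intro} exhibits $\nu T$ as a Lie algebra coboundary. As $\nu$ is injective, $T$ is a cocycle, and we show in \S\ref{sec:gerst} that the cocycle condition contains both $[b,\iota_\gvf] = \iota_{\gd\gvf}$ and the mixed Leibniz rule. In \S\ref{sec:bv} we put $\psi = \mu$ in \eqref{intro} and forget the mark, which takes care of the difficult part of the homotopy formula. With the operators of Definition \ref{operators}, we arrive at the main result of \cite[Thms.~1.5 \& 5.4]{Kow}:

\begin{theorem}[Kowalzig]
\label{main}
Let $\cM$ be a cyclic unital comp module over an operad with multiplication $\cO$, over any commutative ring. For every normalised cochain $\gvf$,
$$
\lie_\gvf = [B+b, \iota_\gvf + S_\gvf] - \iota_{\gd\gvf} - S_{\gd\gvf}
$$
on the normalised complex $\bar\cM$. If $\gvf$ is a cocycle, then $\lie_\gvf = [B,\iota_\gvf]$ on homology, and $(H^\bullet(\cO), H_\bullet(\cM))$ is a noncommutative differential calculus.
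\end{theorem}

For algebras, the homotopy formula goes back to Rinehart \cite{Rin} and, for arbitrary cochains, to \cite{GDT, Get}. The closest precursor of our argument is Khalkhali's proof in that setting \cite{Kha1}, summarised in \cite[\S4]{Kha2}. It builds on Quillen's description of the Hochschild complex through the bar coalgebra \cite{Qui} and on the Cuntz-Quillen homotopy formula for the $X$-complex. We borrow two ideas from these works. First, for an algebra, $\nu$ is Quillen's embedding (see \S\ref{sec:example}). Second, as with Khalkhali, the Hochschild and bar differentials are treated as Lie derivatives along $\mu$. A general comp module has no coproduct, so that proof does not apply to it as it stands. Ours needs no coalgebras, connections, or $X$-complexes.

The operator $T$ is also known. It is the Gel'fand-Daletski\u{\i}-Tsygan homotopy, which for algebras appears in \cite{GDT, Get} (see also \cite[\S4]{SS}). For comp modules, it and the chain level Leibniz rule \eqref{leibniz} are due, up to sign conventions, to Fiorenza and Kowalzig \cite[Thm.~B]{FK}. Our contribution is the construction of $\hM$ for an arbitrary cyclic comp module and the derivation of the calculus from Proposition \ref{key}.

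\section{Preliminaries}

We work over a commutative ring $k$. The bracket $[\cdot,\cdot]$ is the graded commutator, where the parity of an operator is that of its degree.

\subsection{Noncommutative differential calculi}

\begin{definition}
\label{calculus}
Let $(V, \smallsmile, \{\cdot,\cdot\})$ be a Gerstenhaber algebra. A \emph{Gerstenhaber module} over $V$ is a graded $k$-module $\Omega$ with operators $\iota_\gvf$ of degree $-p$ and $\lie_\gvf$ of degree $1-p$, linear in $\gvf \in V^p$, such that
$$
\iota_\gvf \iota_\psi = \iota_{\gvf \smallsmile \psi}, \qquad
[\lie_\gvf, \lie_\psi] = \lie_{\{\gvf,\psi\}}, \qquad
[\iota_\gvf, \lie_\psi] = \iota_{\{\gvf,\psi\}}.
$$
The third identity is the \emph{mixed Leibniz rule}. If there is also an operator $B$ of degree $1$ with $B^2 = 0$ and $\lie_\gvf = [B,\iota_\gvf]$, then $\Omega$ is a \emph{Batalin-Vilkovisky module} and $(V,\Omega)$ a \emph{noncommutative differential calculus}.
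\end{definition}

\subsection{Operads with multiplication}
\label{sec:operads}

Let $\cO = \{\cO(p)\}_{p \geq 0}$ be a nonsymmetric operad of $k$-modules, with partial compositions $\circ_i$ and identity $\mathbf{1} \in \cO(1)$. We assume that it has a \emph{multiplication}, that is, elements $\mu \in \cO(2)$ and $e \in \cO(0)$ with
\begin{equation}
\label{mult}
\mu \circ_1 \mu = \mu \circ_2 \mu, \qquad \mu \circ_1 e = \mu \circ_2 e = \mathbf{1}.
\end{equation}
Throughout, $\gvf \in \cO(p)$ and $\psi \in \cO(q)$ with $p,q \geq 0$, and $|\gvf| := p-1$. Put
\begin{align*}
\gvf \,\bar\circ\, \psi &:= \textstyle\sum_{i=1}^p (-1)^{|\psi|(i-1)} \gvf \circ_i \psi,
& \gvf \smallsmile \psi &:= (\mu \circ_2 \gvf) \circ_1 \psi, \\
\{\gvf,\psi\} &:= \gvf \,\bar\circ\, \psi - (-1)^{|\gvf||\psi|} \psi \,\bar\circ\, \gvf,
& \gd\gvf &:= \{\mu,\gvf\}.
\end{align*}

\begin{theorem}[\cite{Ger, GV, MS}]
The bracket $\{\cdot,\cdot\}$ is a graded Lie bracket for the degree $|\cdot|$. Up to the sign $(-1)^{p+1}$, the map $\gd$ is the differential of a cosimplicial structure on $\cO$ with codegeneracies $\gvf \mapsto \gvf \circ_i e$. The cup product and the bracket make $H^\bullet(\cO) := H(\cO,\gd)$ a Gerstenhaber algebra.
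\end{theorem}

A cochain is \emph{normalised} if $\gvf \circ_i e = 0$ for all $i$. The normalisation theorem \cite[\S\S8.3--8.4]{Wei} says that these cochains form a subcomplex $\bar\cO$ whose inclusion into $\cO$ is a quasi-isomorphism. Dually, the degenerate chains of a simplicial $k$-module form a subcomplex, and the projection onto the quotient is a quasi-isomorphism.

\section{Cyclic comp modules and their marked chains}

\subsection{Cyclic comp modules}

\begin{definition}[{\cite[Def.~3.1]{Kow}}]
A \emph{cyclic unital comp module} over $\cO$ consists of $k$-modules $\cM(n)$ for $n \geq 0$, linear maps $t \colon \cM(n) \to \cM(n)$, and linear maps
$$
\bullet_i \colon \cO(p) \otimes \cM(n) \to \cM(n-p+1), \qquad 0 \leq i \leq n-p+1,
$$
such that $\mathbf{1} \bullet_i x = x$ and $t^{n+1}x = x$ for $x \in \cM(n)$, and
\begin{align}
\label{ax1}
\gvf \bullet_i (\psi \bullet_j x) &= \psi \bullet_j (\gvf \bullet_{i+q-1} x) && \text{if } j < i, \\
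\label{ax2}
\gvf \bullet_i (\psi \bullet_j x) &= (\gvf \circ_{j-i+1} \psi) \bullet_i x && \text{if } i \leq j < i+p, \\
\label{ax3}
t(\gvf \bullet_i x) &= \gvf \bullet_{i+1} tx && \text{if } i \leq n-p.
\end{align}
\end{definition}

The case $j \geq i+p$, listed separately in \cite{Kow}, is \eqref{ax1} read backwards. We put $\cM(n) = 0$ for $n<0$. Operations with an index out of range are zero, and sums without bounds run over all admissible indices.

\begin{lem}[cf.~{\cite[Prop.~3.5]{Kow}}]
\label{simplicial}
The maps $d_i x := \mu \bullet_i x$ for $0 \leq i<n$, $d_n := d_0 t$, and $s_j x := e \bullet_{j+1} x$ for $0 \leq j \leq n$, where $x \in \cM(n)$, make $\cM$ a simplicial $k$-module.
\end{lem}

\begin{proof}
A simplicial identity that does not involve a last face is an instance of \eqref{ax1}, or of \eqref{ax2} combined with \eqref{mult}. For the others, let $m = n-p+1$ and note that $t(\gvf \bullet_m x) = t^{m+1}(\gvf \bullet_0 t^{-m}x) = \gvf \bullet_0 t^p x$. This and \eqref{ax3} give, on $\cM(n)$,
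\begin{align*}
d_{n-1}d_i &= d_0 t d_i = d_0 d_{i+1} t = d_i d_0 t = d_i d_n && (i \leq n-2), \\
d_{n-1}d_{n-1} &= d_0 d_0 t^2 = d_0 d_1 t^2 = d_0 t d_0 t = d_{n-1}d_n, \\
d_{n+1}s_j &= d_0 s_{j+1} t = s_j d_0 t = s_j d_n && (j<n),
\end{align*}
and finally $d_{n+1}s_n x = \mu \bullet_0 (e \bullet_0 x) = x$.
\end{proof}

Hence $b := \sum_{i=0}^n (-1)^i d_i$ and $b' := \sum_{i=0}^{n-1} (-1)^i d_i$ square to zero. We write $H_\bullet(\cM)$ for the homology of $b$, and $\bar\cM$ for the quotient of $\cM$ by the degenerate chains.

\begin{definition}[\cite{Kow}]
\label{operators}
The \emph{cap product}, the \emph{Lie derivative}, the \emph{cyclic correction}, and the operator $B$ are given on $x \in \cM(n)$ by
\begin{align*}
\iota_\gvf x &:= (\mu \circ_2 \gvf) \bullet_0 x, \\
\lie_\gvf x &:= \sum_{i=1}^{n-p+1} (-1)^{(p-1)(i-1)} \gvf \bullet_i x + \sum_{i=1}^{p} (-1)^{n(i-1)+p-1} \gvf \bullet_0 t^{i-1}x, \\
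S_\gvf x &:= \sum_{1 \leq j \leq i \leq n-p+1} (-1)^{n(j-1)+(p-1)(i-1)} e \bullet_0 (\gvf \bullet_i t^{j-1}x), \\
Bx &:= \sum_{i=0}^n (-1)^{ni} e \bullet_0 t^i x.
\end{align*}
\end{definition}

The last line is the usual formula for Connes' operator on $\bar\cM$. We use it on $\cM$ as well.

\subsection{Absorbing the signs}

On $\cM(n)$, define
$$
\gl := (-1)^n t, \qquad N := \id + \gl + \dots + \gl^n, \qquad \gvf_i x := (-1)^{|\gvf| i}\, \gvf \bullet_i x.
$$
Then $\gl^{n+1} = \id$, and \eqref{ax3} becomes
\begin{equation}
\label{rotate}
\gvf_i = \gl^i \gvf_0 \gl^{-i}, \qquad 0 \leq i \leq n - |\gvf|.
\end{equation}
Call a product $\gvf_i\psi_j$ \emph{nested} if $i \leq j < i+p$, and \emph{disjoint} otherwise. By \eqref{ax2}, the nested products with fixed $i$ add up to
\begin{equation}
\label{nested}
\textstyle\sum_{j=i}^{i+p-1} \gvf_i \psi_j = (\gvf \,\bar\circ\, \psi)_i.
\end{equation}
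By \eqref{ax1}, the disjoint ones satisfy
\begin{equation}
\label{disjoint}
\gvf_i \psi_j = (-1)^{|\gvf||\psi|} \psi_{j'} \gvf_{i'}, \qquad
(i',j') :=
\begin{cases}
(i+|\psi|,\, j) & \text{if } j<i, \\
(i,\, j-|\gvf|) & \text{if } j \geq i+p.
\end{cases}
\end{equation}
This rule matches the disjoint products $\gvf_i\psi_j$ bijectively with the disjoint products $\psi_{j'}\gvf_{i'}$. Its inverse is the same rule with $\gvf$ and $\psi$ exchanged.

Finally, put
$$
\ell_\gvf := \sum_{i \geq 1} \gvf_i + \sum_{a=0}^{p-1} \gvf_0 \gl^a, \qquad
\sigma_\gvf := \sum_{0 \leq a < i} \gvf_i \gl^a.
$$
The operators introduced above then read
\begin{equation}
\label{dictionary}
\begin{gathered}
\iota_\gvf = (-1)^{|\gvf|} \mu_0 \gvf_1, \qquad
\lie_\gvf = (-1)^{|\gvf|} \ell_\gvf, \qquad
S_\gvf = (-1)^{|\gvf|} e_0 \sigma_\gvf, \\
B = e_0 N, \qquad b = \ell_\mu, \qquad b' = \textstyle\sum_i \mu_i.
\end{gathered}
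\end{equation}

\subsection{Marked chains}

Let $\hM(n) := \cM(n)^{n+1}$. We regard the entry $x_a$ of $(x_0,\dots,x_n)$ as a chain marked at position $a$. Define
\begin{align*}
\gvf \bullet_i (x_0,\dots,x_n) &:= \gvf \bullet_i [x_0,\dots,x_{i-1},\ x_i + \dots + x_{i+p-1},\ x_{i+p},\dots,x_n], \\
t(x_0,\dots,x_n) &:= t[x_n,x_0,\dots,x_{n-1}],
\end{align*}
where $f[y_0,y_1,\dots]$ stands for $(fy_0,fy_1,\dots)$. For $p=0$ the sum is empty, so a zero entry is inserted.

\begin{lem}
With these operations, $\hM$ is a cyclic unital comp module over $\cO$.
\end{lem}

\begin{proof}
Each operation consists of an entrywise map and a block summation or rotation. Maps of the first kind commute with those of the second, and they satisfy the axioms because $\cM$ does. For the second kind, \eqref{ax1} says that two disjoint blocks can be summed in either order, \eqref{ax2} is associativity of addition, and \eqref{ax3} says that rotation shifts a block that avoids the last entry by one place. Summing a block of length one does nothing, and neither does rotating $n+1$ times.
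\end{proof}

In particular, Lemma \ref{simplicial} and \eqref{rotate}--\eqref{disjoint} hold on $\hM$. Define
\begin{align*}
\nu \colon \cM(n) &\to \hM(n), & x &\mapsto (x, \gl x, \dots, \gl^n x), \\
E_i \colon \hM(n) &\to \hM(n), & (x_0,\dots,x_n) &\mapsto (x_0,\dots,x_{i-1},0,\dots,0).
\end{align*}
The map $\nu$ is injective, and its image is the module of $\gl$-invariants of $\hM$. Set
$$
D_\gvf := \sum_i \gvf_i, \qquad R_\gvf := \sum_i \gvf_i E_i, \qquad
T_{\psi,\gvf} := \sum_{0 \leq a < i < q} \psi_0 \gvf_i \gl^a.
$$
The first two operators act on $\hM$ and the third on $\cM$. For $\mu$ we have
\begin{equation}
\label{atmu}
D_\mu^2 = 0, \qquad T_{\mu,\gvf} = \mu_0\gvf_1 = (-1)^{|\gvf|}\iota_\gvf,
\end{equation}
the former because $D_\mu$ is the operator $b'$ of $\hM$.

\begin{prop}
\label{key}
For all cochains $\gvf$ and $\psi$,
\begin{align}
\label{key1}
D_\gvf\, \nu &= \nu\, \ell_\gvf, \\
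\label{key2}
[D_\psi, D_\gvf] &= D_{\{\psi,\gvf\}}, \\
\label{key3}
[D_\psi, R_\gvf]\,\nu &= R_{\{\psi,\gvf\}}\,\nu + \nu\, T_{\psi,\gvf}.
\end{align}
\end{prop}

\begin{proof}
Since $\nu x$ is invariant, \eqref{rotate} gives $D_\gvf \nu x = N \gvf_0 \nu x$, which is invariant as well. The zeroth entry of $\sum_i \gvf_i \nu x$ is $\ell_\gvf x$ by definition. This proves \eqref{key1}.

In $[D_\psi,D_\gvf]$, the disjoint products cancel by \eqref{disjoint}, and the nested ones give $D_{\{\psi,\gvf\}}$ by \eqref{nested}. This is Gerstenhaber's argument \cite{Ger}, and it proves \eqref{key2}.

The same cancellation proves \eqref{key3}. The first $i$ entries of $\psi_j y$ are formed from exactly the first $i+|\psi|$ entries of $y$ if $j<i$, and from exactly the first $i$ entries otherwise. Thus
$$
E_i \psi_j = \psi_j E_{i+|\psi|} \quad (j<i), \qquad E_i\psi_j = \psi_j E_i \quad (j \geq i).
$$
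For a disjoint product, this says that $\gvf_i E_i \psi_j = (-1)^{|\gvf||\psi|}\psi_{j'}\gvf_{i'}E_{i'}$. So again only nested products survive, and by \eqref{nested}
\begin{align*}
[D_\psi,R_\gvf]
&= \sum_{j \leq i < j+q} \psi_j \gvf_i E_i - (-1)^{|\gvf||\psi|} \sum_{i \leq j < i+p} \gvf_i \psi_j E_i \\
&= R_{\{\psi,\gvf\}} + \sum_{j \leq i < j+q} \psi_j \gvf_i (E_i - E_j).
\end{align*}
Apply the last sum to $\nu x$. The projection $E_i - E_j$ keeps the entries $\gl^a x$ with $j \leq a < i$. The operator $\gvf_i$ leaves them in their positions, and $\psi_j$ collects them in position $j$. By \eqref{rotate}, the $j$th entry of the result is therefore
$$
\sum_{a,i \,:\, j \leq a < i < j+q} \psi_j \gvf_i \gl^a x
= \gl^j \sum_{a,i \,:\, j \leq a < i < j+q} \psi_0 \gvf_{i-j} \gl^{a-j} x
= \gl^j\, T_{\psi,\gvf}\, x,
$$
which is the $j$th entry of $\nu T_{\psi,\gvf}x$.
\end{proof}

\section{The Gerstenhaber module structure}
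\label{sec:gerst}

\subsection{The two module structures}

\begin{prop}
\label{modules}
On $\cM$, one has $\iota_e = \id$ and
$$
\iota_\gvf\iota_\psi = \iota_{\gvf \smallsmile \psi}, \qquad
[\lie_\gvf,\lie_\psi] = \lie_{\{\gvf,\psi\}}, \qquad
[b,\lie_\gvf] = -\lie_{\gd\gvf}.
$$
\end{prop}

\begin{proof}
The statements on $\iota$ follow from \eqref{ax2} and \eqref{mult}, because
\begin{align*}
(\mu \circ_2 \gvf) \circ_1 (\mu \circ_2 \psi) &= ((\mu \circ_1 \mu) \circ_3 \gvf) \circ_2 \psi, \\
\mu \circ_2 (\gvf \smallsmile \psi) &= ((\mu \circ_2 \mu) \circ_3 \gvf) \circ_2 \psi.
\end{align*}
As $\nu$ is injective, \eqref{key1} and \eqref{key2} give $[\ell_\gvf,\ell_\psi] = \ell_{\{\gvf,\psi\}}$. Multiplying by $(-1)^{|\gvf|+|\psi|}$ gives the same identity for $\lie$. The last formula is a special case, since $b = -\lie_\mu$.
\end{proof}

\subsection{The boundary and the mixed Leibniz rule}

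The graded Lie algebra $\cO$ acts on itself by the bracket and on $\cM$ by $\ell$. It therefore acts on $\cO \otimes \cM$ by
$$
A_\psi(\gvf \otimes x) := \{\psi,\gvf\} \otimes x + (-1)^{|\gvf||\psi|} \gvf \otimes \ell_\psi x.
$$
Here $A_\mu$ is the tensor product differential of $\gd$ and $b$, so $A_\mu^2 = 0$. Define $T_\psi \colon \cO \otimes \cM \to \cM$ by $T_\psi(\gvf \otimes x) := T_{\psi,\gvf}\,x$.

\begin{theorem}
\label{gerst}
For all cochains $\gvf, \psi$ and all $x \in \cM$,
\begin{align}
\label{dg}
[b,\iota_\gvf] &= \iota_{\gd\gvf}, \\
\label{leibniz}
\big([\iota_\gvf,\lie_\psi] - \iota_{\{\gvf,\psi\}}\big)x
&= (-1)^{pq}\big(bT_\psi - (-1)^{|\psi|}T_\psi A_\mu - T_{\gd\psi}\big)(\gvf \otimes x).
\end{align}
Consequently, $H_\bullet(\cM)$ is a Gerstenhaber module over $H^\bullet(\cO)$.
\end{theorem}

\begin{proof}
Put $\Phi(\gvf \otimes x) := R_\gvf \nu x$. In view of \eqref{key1}, Eq.~\eqref{key3} reads $\nu T_\psi = D_\psi \Phi - \Phi A_\psi$. For any cochain $\chi$, it follows that
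\begin{equation}
\label{cocycle}
\nu(\ell_\chi T_\psi + T_\chi A_\psi) = D_\chi \nu T_\psi + \nu T_\chi A_\psi = D_\chi D_\psi \Phi - \Phi A_\chi A_\psi.
\end{equation}
For $\chi = \psi = \mu$ the right-hand side vanishes, so $bT_\mu + T_\mu A_\mu = 0$. By \eqref{atmu}, this is \eqref{dg}.

Since $D$ and $A$ are representations, graded antisymmetrisation in $\chi$ and $\psi$ turns the right-hand side of \eqref{cocycle} into $\nu T_{\{\chi,\psi\}}$. Taking $\chi = \mu$ and cancelling $\nu$, we get
$$
bT_\psi - (-1)^{|\psi|}T_\psi A_\mu - T_{\gd\psi} = \lie_\psi T_\mu - T_\mu A_\psi.
$$
By \eqref{atmu}, the right-hand side sends $\gvf \otimes x$ to
$$
(-1)^{|\gvf|}\lie_\psi\iota_\gvf x - (-1)^{|\gvf|+|\psi|}\big(\iota_{\{\psi,\gvf\}} + (-1)^{|\gvf||\psi|}\iota_\gvf\lie_\psi\big)x,
$$
which equals $(-1)^{pq}\big([\iota_\gvf,\lie_\psi] - \iota_{\{\gvf,\psi\}}\big)x$. This proves \eqref{leibniz}.

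By \eqref{dg} and Proposition \ref{modules}, $\iota$ and $\lie$ induce actions of $H^\bullet(\cO)$ on $H_\bullet(\cM)$ that satisfy the first two identities of Definition \ref{calculus}. If $\gvf,\psi$ are cocycles and $x$ is a cycle, then $A_\mu(\gvf \otimes x) = 0$ and $T_{\gd\psi} = 0$. The right-hand side of \eqref{leibniz} is then a boundary, which gives the mixed Leibniz rule.
\end{proof}

\section{The Batalin-Vilkovisky module structure}
\label{sec:bv}

\subsection{The Cartan-Rinehart homotopy formula}

We first prove a form of the formula that needs no normalisation.

\begin{theorem}
\label{cartan}
For every cochain $\gvf$, the identity
\begin{equation}
\label{homotopy}
\lie_\gvf = [B,\iota_\gvf] + [b,S_\gvf] - S_{\gd\gvf}
\end{equation}
holds on $\cM$. Moreover, $[b,B] = 0$.
\end{theorem}

\begin{proof}
Let $\pi \colon \hM \to \cM$ be the map that adds up the entries, that is, forgets the mark. It commutes with every $\gvf_i$, so $\pi\nu = N$, $\pi D_\mu = b'\pi$, and $\pi R_\gvf \nu = \sigma_\gvf$. Applying $\pi$ to $D_\mu\nu = \nu b$ gives $b'N = Nb$, and applying it to \eqref{key3} with $\psi = \mu$ gives
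\begin{equation}
\label{step1}
b'\sigma_\gvf - (-1)^{|\gvf|}\sigma_\gvf b = \sigma_{\gd\gvf} + (-1)^{|\gvf|} N\iota_\gvf.
\end{equation}

Next, $\mu_0 e_0 = \id$ and $\mu_0 \gl e_0 = \mu_0 e_1 \gl = -\gl$ by \eqref{mult}, while $\gvf_i e_0 = (-1)^{|\gvf|}e_0\gvf_{i-1}$ for $i \geq 1$ by \eqref{disjoint}. Hence
\begin{equation}
\label{step2}
be_0 + e_0 b' = \id - \gl, \qquad \iota_\gvf e_0 = \gvf_0.
\end{equation}
In particular, $[b,B] = (be_0 + e_0b')N = (\id-\gl)N = 0$.

Now work on $\cM(n)$ and let $m := n-p+1$. We may assume $m \geq 0$, since both sides of \eqref{homotopy} take values in $\cM(m)$. Using \eqref{rotate} and substituting $c = i-a$, we have
$$
\sigma_\gvf = \sum_{c=1}^m (\gl^c + \dots + \gl^m)\,\gvf_0\gl^{-c}.
$$
On $\cM(m)$ we have $\gl^{m+1} = \id$, and on $\cM(n)$ the powers $\gl^{-m},\dots,\gl^{p-1}$ are the $n+1$ summands of $N$. Summing the geometric series therefore yields
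\begin{equation}
\label{step3}
(\id-\gl)\sigma_\gvf = \sum_{c=1}^m (\gvf_c - \gvf_0\gl^{-c}) = \ell_\gvf - \gvf_0 N = \ell_\gvf - \iota_\gvf B.
\end{equation}

Combining \eqref{step1}--\eqref{step3}, we obtain
\begin{align*}
[b,e_0\sigma_\gvf]
&= (\id-\gl)\sigma_\gvf - e_0\big(b'\sigma_\gvf - (-1)^{|\gvf|}\sigma_\gvf b\big) \\
&= \ell_\gvf - \iota_\gvf B - (-1)^{|\gvf|}B\iota_\gvf - e_0\sigma_{\gd\gvf}.
\end{align*}
By \eqref{dictionary}, multiplication by $(-1)^{|\gvf|}$ turns this into $[b,S_\gvf] = \lie_\gvf - [B,\iota_\gvf] + S_{\gd\gvf}$.
\end{proof}

\subsection{Passing to the normalised complex}

\begin{lem}
\label{normal}
For $\gvf \in \bar\cO$, the operators $B$, $S_\gvf$, $\iota_\gvf$, and $\lie_\gvf$ descend to $\bar\cM$, where $B^2 = BS_\gvf = S_\gvf B = 0$.
\end{lem}

\begin{proof}
The degenerate chains form the submodule $K := \sum_{j \geq 1}\im e_j$ of $K' := \sum_{j \geq 0}\im e_j$. By \eqref{rotate}, $K'$ is stable under $\gl$. It is also stable under each $\gvf_i$: a nested product $\gvf_i e_j$ vanishes because $\gvf$ is normalised, and a disjoint one equals $\pm e_{j'}\gvf_{i'}$. Furthermore, $e_0e_j = -e_{j+1}e_0$ shows that $e_0K' \subseteq K$. Thus $B = e_0N$ and $S_\gvf = \pm e_0\sigma_\gvf$ map $\cM$ into $K'$ and $K'$ into $K$, which proves all claims about them.

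For $1 \leq j \leq p$ we have $\iota_\gvf e_j = \pm\mu_0\gvf_1e_j = 0$, and for $j>p$ we have $\iota_\gvf e_j = \pm e_{j-p}\iota_\gvf$ by \eqref{disjoint}. So $\iota_\gvf$ preserves $K$. Since $b$ preserves $K$ and $\gd\gvf$ is normalised, \eqref{homotopy} shows that $\lie_\gvf$ does too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\gvf \in \bar\cO$, the identities $[b,\iota_\gvf] - \iota_{\gd\gvf} = 0$ and $[B,S_\gvf] = 0$ hold on $\bar\cM$ by \eqref{dg} and Lemma \ref{normal}. Adding them to \eqref{homotopy} gives
$$
\lie_\gvf = [B+b,\iota_\gvf+S_\gvf] - \iota_{\gd\gvf} - S_{\gd\gvf}.
$$
By Theorem \ref{cartan} and Lemma \ref{normal}, $B$ induces an operator of square zero on $H(\bar\cM,b) \cong H_\bullet(\cM)$. Every class in $H^\bullet(\cO)$ is represented by a normalised cocycle $\gvf$, and for such a cocycle \eqref{homotopy} gives $\lie_\gvf = [B,\iota_\gvf]$ on homology. The Gerstenhaber module of Theorem \ref{gerst} is therefore a Batalin-Vilkovisky module.
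\end{proof}

\section{An example: associative algebras}
\label{sec:example}

For a unital associative $k$-algebra $\Lambda$, take $\cO(p) = \operatorname{Hom}_k(\Lambda^{\otimes p},\Lambda)$ and $\cM(n) = \Lambda^{\otimes (n+1)}$. Let $t$ move the last factor to the front, and let $\gvf \bullet_i$ apply $\gvf$ to the $p$ factors starting at position $i$. Theorem \ref{main} then gives the classical calculus on Hochschild cohomology and homology.

With the marked letter underlined, one has for instance
$$
\nu(a_0,a_1,a_2) = (\underline{a_0},a_1,a_2) + (a_2,\underline{a_0},a_1) + (a_1,a_2,\underline{a_0}),
$$
and for $\gvf \in \cO(1)$ the operator $R_\gvf$ sends this element to
$$
(\underline{a_0},\gvf(a_1),a_2) + (\underline{a_0},a_1,\gvf(a_2)) + (a_2,\underline{a_0},\gvf(a_1)).
$$
Erasing the marks and prefixing the unit gives $S_\gvf(a_0,a_1,a_2)$. The term $\nu T_{\mu,\gvf}$ in \eqref{key3} consists of the products in which the marked letter is multiplied by a value of $\gvf$ immediately to its right. This is how the cap product arises.

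In this example $\hM = C \otimes \Lambda \otimes C$, where $C = \bigoplus_{n \geq 0}\Lambda^{\otimes n}$ is the bar coalgebra. Up to suspension conventions, $\pi$ is the universal coderivation, and $\nu$ is Quillen's identification of the Hochschild complex with the cocommutator subspace of this bicomodule \cite{Qui}.

\end{document}
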